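\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\V{\mathcal V}
\def\X{\mathcal X}
\def\Sk{\mathcal S}
\def\g{\mathfrak g}
\def\ep{\varepsilon}
\def\cro{\operatorname{cr}}
\def\tcon{\mathbin{\widetilde{\sqcup}}}

\begin{document}

\title[Polynomials for virtual tied links]{Homflypt and Kauffman polynomials for virtual tied links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Homflypt polynomial and the Kauffman polynomial, in its Dubrovnik form, extend to all virtual links. Both variables remain generic, and the usual skein relations hold at every classical crossing. No base points, order of the components or rotation numbers are needed. The extensions are specializations of two invariants of virtual tied links, defined by a recursion in which the diagrams that cannot be simplified receive new variables. We show that these variables are independent. Thus the Homflypt and Dubrovnik skein modules of virtual links are free, with bases indexed by flat virtual links.
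\end{abstract}

\maketitle

\section{Introduction}

Virtual links were introduced by Kauffman \cite{KaV}. They can be regarded as link diagrams on closed oriented surfaces, where handles that miss the diagram may be added or removed \cite{KK,CKS}. Classical links are the ones that can be drawn on a sphere. The bracket polynomial, and hence the Jones polynomial, extends at once to this larger class.

\smallbreak

The two variable polynomials do not extend so easily. Their classical construction changes crossings until a trivial link appears, and a virtual link may have no such sequence of changes. Several partial substitutes are known. Quantum invariants extend to rotational virtual links, for which the virtual curl cannot be removed \cite{KaV,KaR}. Gauss diagram formulas apply once base points and an order of the components are fixed \cite{GPV,CP}. Sawollek's polynomial obeys a relation of Conway type, but it vanishes on classical links \cite{Sa}. The closest result is due to Kauffman and Manturov \cite{KM}, who extended the $\mathfrak{sl}_3$ specialization of the Homflypt polynomial, with irreducible graphs as coefficients.

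\smallbreak

This leaves the question whether the Homflypt and Kauffman polynomials themselves extend to virtual links together with their skein relations. As far as we know, it has remained open since virtual links were introduced. We answer it affirmatively for the Homflypt relation and for the Dubrovnik form of the Kauffman relation, and we determine all the extensions.

\smallbreak

Our recursion resembles the construction, by Aicardi and Juyumaya, of a Kauffman polynomial for tied links \cite{AJ2}. In their skein relation a smoothing ties the two components that meet at the crossing. The recursion then stops at diagrams which the relation does not compare, and these are told apart by a new variable. An induction on the number of crossings shows that the result is consistent. We have a larger supply of terminal diagrams, and we keep their ties throughout. A step that recurs in the proofs is to separate the components into layers and move them independently, at the cost of smoothed terms carrying a tie.

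\smallbreak

The plan is the following. Section \ref{back} fixes the notation and defines the terminal diagrams. In Section \ref{main}, Theorem \ref{T1} gives the invariant $\V$ of virtual tied links, and Theorem \ref{T2} derives from it the extensions of the two classical polynomials.

\smallbreak

Sections \ref{straight} and \ref{indep} deal with a fixed closed surface. Proposition \ref{P1} reduces every diagram to a standard one, by moves which never increase the number of crossings and which make sense for virtual links. Its proof adapts the curve shortening arguments of Hass and Scott \cite{HS} and of de Graaf and Schrijver \cite{GS}. Proposition \ref{P2} shows that the standard diagrams are linearly independent, by the power series method of Kalfagianni and Lin \cite{KL,Kal}. Without ties, bases of this kind were found by Przytycki for the Homflypt relation \cite{Pr}, and by Lieberum for both relations on surfaces with boundary \cite{Lie}. We need more precise control of the relations, so we give full proofs.

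\smallbreak

Theorem \ref{T1} is proved in Section \ref{proof}. The new point is that the bases on different surfaces can be matched. The only possible obstruction is a homomorphism from a finite group of mapping classes to a torsion free group, so it vanishes. Section \ref{ex} contains examples.

\section{Notation and background}\label{back}

\subsection{Tied links}
A tied link is a link with a partition of its set of components \cite{AJ1}. We call the parts {\it blocks}, and components in the same block {\it tied}. The same definition applies to diagrams on surfaces and to virtual diagrams. Ordinary links are regarded as tied links with one block. We write $\cro(D)$ for the number of classical crossings of a diagram $D$.

Let $O$ be a small circle without crossings. We write $D\sqcup O$ when $O$ is added to $D$ as a new block, and $D\tcon O$ when it is added to an existing block. Let $D_+$ and $D_-$ differ at one classical crossing, with the strands oriented so that the crossing is positive in $D_+$. We denote by $D_e$ the oriented smoothing and by $D_f$ the other one. In both, the blocks of the two strands are merged into one block.

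\subsection{Coefficients and relations}
We treat two theories together. In the {\it oriented theory} all diagrams are oriented and $\ep=0$. In the {\it unoriented theory} they are unoriented and $\ep=1$.

Let $z,\delta,u$ be commuting variables. Let $a\in\Q[\delta][[z]]$ be the series with constant term $1$ such that
$$a-a^{-1}=z(\delta-\ep),$$
and let $R$ be the subring of $\Q[\delta,u][[z]]$ generated by $a^{\pm1},z,\delta,u$. Since $a,z,u$ are algebraically independent, $R$ is also a subring of $\Z[a^{\pm1},z^{\pm1},u]$. We consider the relations
\begin{gather}
D\sqcup O=u\,D,\qquad D\tcon O=\delta\,D,\label{circle}\\
(D\text{ with a positive or negative curl})=a^{\pm1}D,\label{curl}\\
D_+-D_-=z\,(D_e-\ep D_f).\label{skein}
\end{gather}
In the unoriented theory, (\ref{skein}) does not depend on the auxiliary orientation.

\subsection{Surfaces and virtual links}\label{surf}
Surfaces are compact and oriented, and may be disconnected. Homeomorphisms preserve the orientation. For a surface $\Sigma$, let $\Sk(\Sigma)$ be the $R$--module generated by the tied diagrams on $\Sigma$, including the empty one, modulo isotopy, Reidemeister moves II and III, and (\ref{circle})--(\ref{skein}). Its generators can be viewed as framed tied links in $\Sigma\times I$. Let $\Sk_n(\Sigma)$ be the submodule spanned by the diagrams with at most $n$ crossings, with $\Sk_{-1}(\Sigma)=0$.

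Let $N(D)$ be a regular neighbourhood of a diagram $D$. The pair $(N(D),D)$, up to homeomorphism, is the {\it abstract diagram} of $D$. Capping every boundary circle of $N(D)$ with a disc gives the {\it Carter surface} $\Sigma(D)$. A circle without crossings contributes a sphere to $\Sigma(D)$.

A virtual diagram becomes a diagram on a closed surface when a handle is added at each virtual crossing. By \cite{KK,CKS}, this gives a bijection between virtual diagrams up to detour moves and abstract diagrams. Under this bijection, local changes at classical crossings correspond to the same local changes performed on some closed surface. Hence the following are equivalent for a function of virtual tied diagrams:
\begin{itemize}
\item it is invariant under detour moves and the classical moves II and III, and it satisfies (\ref{circle})--(\ref{skein});
\item it depends only on the abstract diagram, and it induces a linear map on $\Sk(\Sigma)$ for every closed surface $\Sigma$.
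\end{itemize}

\subsection{Terminal diagrams}
The {\it class} $\gamma$ of a diagram on $\Sigma$ is the family of free homotopy classes of its non--contractible components, together with the induced partition. Let $c(\gamma)$ be the least number of crossings of a diagram of class $\gamma$.

\begin{definition}
Let $\Sigma$ be closed. The pair $(\Sigma,\gamma)$ is {\it terminal} if there is a diagram $D$ of class $\gamma$, with $c(\gamma)$ crossings and no contractible component, such that all components of $\Sigma\setminus D$ are open discs.
\end{definition}

For each homeomorphism class $\tau$ of terminal pairs we choose one such diagram $D_\tau$, on a surface $\Sigma_\tau$. The empty pair is included. Let $\X$ be the free $R$--module with basis $\{X_\tau\}$, where $X_\emptyset=1$.

\section{Two polynomials for virtual tied links}\label{main}

\subsection{Definition of $\V$}

\begin{theorem}\label{T1}
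In each of the two theories there is exactly one function
$$\V:\{\text{virtual tied link diagrams}\}\longrightarrow\X$$
with the following properties:
\begin{itemize}
\item[(i)] $\V(D_\tau)=X_\tau$ for every $\tau$;
\item[(ii)] $\V(D\sqcup O)=u\,\V(D)$ and $\V(D\tcon O)=\delta\,\V(D)$;
\item[(iii)] $\V$ is unchanged by detour moves and by the classical moves II and III;
\item[(iv)] a positive or negative classical curl multiplies $\V$ by $a^{\pm1}$;
\item[(v)] $\V(D_+)-\V(D_-)=z\big(\V(D_e)-\ep\,\V(D_f)\big)$.
\end{itemize}
Every function with values in an $R$--module that satisfies {\rm(ii)--(v)} is the composite of $\V$ with a linear map.
\end{theorem}

\begin{remark}
The theorem says that the skein module of virtual tied links is free with basis $\{D_\tau\}$. The invariant $\V$ depends on the choice of the diagrams $D_\tau$ only through a change of basis of $\X$.
\end{remark}

For ordinary links we obtain the following statement. Here $D_0$ and $D_\infty$ are the two smoothings, and $w$ is the writhe.

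\begin{theorem}\label{T2}
The Homflypt and Dubrovnik polynomials extend to virtual links, with values in $\Z[a^{\pm1},z^{\pm1}]$. More precisely:
\begin{itemize}
\item[(i)] There is an invariant $P$ of oriented virtual links with $P(O)=1$ and
$$aP(D_+)-a^{-1}P(D_-)=zP(D_0).$$
\item[(ii)] There is a function $K$ of unoriented virtual diagrams which obeys rules {\rm(iii)} and {\rm(iv)} of Theorem \ref{T1}, with $K(O)=1$ and
$$K(D_+)-K(D_-)=z\big(K(D_0)-K(D_\infty)\big).$$
The product $a^{-w}K$ is an invariant of oriented virtual links.
\end{itemize}
In both cases the values on the diagrams $D_\tau$ with one block can be prescribed arbitrarily, and they determine the invariant.
\end{theorem}

\subsection{Some properties of $\V$}\label{props}
The first two properties will be read off from the proof of Theorem \ref{T1}.
\begin{enumerate}
\item On classical diagrams $\V$ takes values in $R$. With $u=x^{-1}$, the unoriented invariant $u^{-1}\V$ obeys the rules of \cite[Theorem 1]{AJ2}, written with the Dubrovnik signs. So Theorem \ref{T1} also extends that form of the Aicardi--Juyumaya polynomial.

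\item If $X_\tau$ occurs in $\V(D)$, then $\cro(D)\ge\cro(D_\tau)$.

\item Setting $a=1$ in $P$ extends the Conway polynomial, with its skein relation, to all virtual links.

\item On classical links the Dubrovnik polynomial and the polynomial defined with plus signs determine each other \cite{KaT}. We make no claim about the relation with plus signs at crossings of non--classical links.
\end{enumerate}

The basis has a simple description. Recall that a {\it flat} virtual link is a virtual link up to crossing changes.

\begin{corollary}\label{flat}
The map $\tau\mapsto D_\tau$ is a bijection onto the set of flat virtual tied links without split trivial components. The value of $\V$ at $z=0$ determines the terminal pair of a flat link.
\end{corollary}

Uniqueness of minimal representatives of flat links has been studied in \cite{Kad,Fr}. No restriction on parallel components is needed here.

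\section{Straightening diagrams on a surface}\label{straight}

Throughout this section $\Sigma$ is closed. A subsurface $U$ containing a diagram $D$ in its interior is {\it tight} for $D$ if every component of $U\setminus D$ is an open disc or a collar of a boundary circle of $U$. In this case capping the boundary of $U$ gives $\Sigma(D)$. Therefore an identity in $\Sk(U)$ holds both in $\Sk(\Sigma)$ and in $\Sk(\Sigma(D))$.

\begin{definition}
A {\it move} replaces $D$ by a diagram $D'$ of the same class with $\cro(D')\le\cro(D)$. It comes with an identity
\begin{equation}\label{move}
D=\kappa D'+E,
\end{equation}
where $\kappa=a^k\delta^ju^l$, and $E$ is a linear combination of diagrams with fewer crossings than $D$. There are three kinds of moves.
\begin{itemize}
\item[(M1)] A circle $O$ is deleted, by (\ref{circle}).
\item[(M2)] $D$ and $D'$ are isotopic in $\Sigma\times I$ and have the same abstract diagram; here $\kappa=1$ and $E=0$.
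\item[(M3)] Identity (\ref{move}) holds in $\Sk(U)$ for a subsurface $U$ that is tight for $D$. If $\cro(D')=\cro(D)$, we also require that $\kappa$ be a power of $a$ and that $U$ be tight for $D'$.
\end{itemize}
The moves (M2), and the moves (M3) with $\cro(D')=\cro(D)$, are called {\it level}.
\end{definition}

Level moves are reversible, and they preserve the Carter surface up to homeomorphism. Isotopies of $\Sigma$ and crossing changes are level moves.

\begin{proposition}\label{P1}
For every class $\gamma$ there is a diagram $D_\gamma$ of class $\gamma$, without contractible components, to which every diagram of class $\gamma$ can be carried by moves. In particular $\cro(D_\gamma)=c(\gamma)$.
\end{proposition}

The proof rests on three lemmas. Call a tangle in a disc {\it taut} if it has no closed components, no arc crosses itself, and two arcs cross at most once.

\begin{lemma}\label{disc}
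Let $B\subset\Sigma$ be a disc whose boundary is transverse to $D$. Replacing $D\cap B$ by any taut tangle with the same pairs of end points is a composite of moves.
\end{lemma}

\begin{proof}
Let $T$ be a tangle in a disc, and let $T'$ be a taut tangle with the same pairs of end points. By crossing changes we make both descending, with the same order of the arcs. They are then isotopic up to curls and split circles. So $T=\kappa T'+E$, where $E$ has fewer crossings than $T$. Two arcs of $T'$ cross exactly when their end points alternate, hence $\cro(T')\le\cro(T)$. If equality holds and $T$ is connected and has end points, then $T$ is taut and $T'$ is connected.

Suppose first that a connected piece of $D$ lies inside $B$. Take an innermost such piece and fill in the inner regions of its neighbourhood. This gives a disc $B'$ such that $N(D)\cup B'$ is tight for $D$. So the piece can be deleted by (M1) or (M3).

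We may therefore assume that every connected component $T$ of $D\cap B$ reaches $\partial B$. Filling in the regions enclosed by a neighbourhood of $T$ gives disjoint discs $B_T$, and $N(D)\cup B_T$ is tight for $D$. By the first paragraph, a move (M3) replaces $T$ by any taut tangle in $B_T$ with the same pairs of end points. When the number of crossings is preserved the new tangle is connected, so the subsurface remains tight.

Thus we may assume that $D\cap B$ is taut. Its connected components then have the same sets of end points as those of the prescribed tangle. After an isotopy of $B$, the latter components lie in the discs $B_T$. One more move in each $B_T$ completes the proof.
\end{proof}

Fix a metric of constant curvature on each component of $\Sigma$.

\begin{lemma}\label{limit}
Suppose that no sequence of moves lowers the number of crossings or the number of components of $D$. Then $D$ misses the spherical components of $\Sigma$. Moreover, there are diagrams obtained from $D$ by level moves which converge uniformly to a system of closed geodesics.
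\end{lemma}

\begin{proof}
By Lemma \ref{disc}, no component of $D$, or of a diagram obtained from $D$ by moves, lies in a disc. This gives the first assertion.

Choose $r>0$ so small that discs of radius at most $r$ are embedded and convex, with geodesic chords that are shortest paths in $\Sigma$. Let $\ell$ be the infimum of the total lengths of the diagrams obtained from $D$ by moves. Take such diagrams $D_j$ of length less than $\ell+1/j$. Their components have length greater than $r$.

Let $\alpha$ be a subarc of $D_j$ of length $r$. It lies in a disc $B$ of radius at most $r$ whose boundary is transverse to $D_j$. By Lemma \ref{disc} we can replace all arcs of $D_j\cap B$ by geodesic chords, perturbed as little as we wish. Hence the arc of $D_j\cap B$ containing $\alpha$ is longer than its chord by at most $1/j$. By the triangle inequality, the ends of $\alpha$ are at distance at least $r-1/j$.

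Parametrize the components with constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly. In the limit, every subarc of parameter length $r$ has its ends at distance $r$. So the limit curves are closed geodesics.
\end{proof}

Let $\g$ be a system of closed geodesics representing $\gamma$, one for each component, and let $G$ be their union. Then $G$ is a union of distinct primitive geodesics $g$, each traversed a total of $m_g$ times. Its vertices are the points where these geodesics cross. Let $N$ be a thin neighbourhood of $G$, and let $A_g$ be the annulus immersed in $N$ along $g$.

Let $Z_k$ be the usual curve with $k-1$ crossings that winds $k$ times around an annulus. A {\it model} of $\g$ is a diagram built as follows. In each $A_g$ we draw disjoint curves $Z_k$, one for each component that runs $k$ times around $g$, with their crossings away from the vertices of $G$. Near each vertex the bundles of parallel strands lie at different heights, and any two of them cross once. Ties and orientations are those of $\gamma$.

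\begin{lemma}\label{model}
Every diagram sufficiently close to $\g$ can be carried by moves to any given model of $\g$.
\end{lemma}

\begin{proof}
Choose two segments across $N$ on each edge of $G$, and on each component of $G$ without vertices. They cut $N$ into discs. Using Lemma \ref{disc}, replace the diagram by geodesic chords in a small metric disc around each segment. If the diagram is close enough to $\g$, the result lies in $N$, and each component meets the segments in the same cyclic order as its geodesic.

In each disc of $N$, every arc now joins the two ends of one branch of $G$. By Lemma \ref{disc} we may assume that the strands along a branch are permuted near one end and then run as a parallel bundle, the bundles crossing as in the model. The diagram is then the image of closed braid diagrams $P_g\subset A_g$ on $m_g$ strands, with no crossings of $P_g$ near the vertices. The heights of the bundles embed the solid tori $A_g\times I$ disjointly in $N\times I$. So an identity between patterns in $A_g$ gives an identity between diagrams in $N$.

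Change crossings of $P_g$ so that its components lie in different layers, and so that each is descending from a point of its outermost strand. Within its layer, each component is isotopic up to curls to a descending $Z_k$; see \cite{HK,Tu}. The layers can slide past one another. Hence
\begin{equation}\label{pattern}
P_g=a^jP_g'+E_g,
\end{equation}
where $P'_g$ is the pattern of the model, and $E_g$ consists of smoothings of crossings of the patterns. If $P_g$ has $n_g$ components, then $P'_g$ has $m_g-n_g$ crossings. The diagram $P_g$ has at least as many, because its permutation has $n_g$ cycles.

It remains to realize (\ref{pattern}) by moves. Suppose that $g$ contains a vertex, and let $N_0$ be the component of $N$ containing $g$. The strands near each vertex form a connected tangle. Therefore, both before and after the replacement, the regions of the diagram in $N_0$ are discs or collars. So (\ref{pattern}) gives a move (M3).

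Suppose now that $g$ contains no vertex. A neighbourhood of a connected piece of $P_g$, with its disc regions filled in, is an annulus that is tight for this piece. We apply (\ref{pattern}) in each such annulus separately. This is again a move (M3), since the number of crossings drops unless the piece has a single component. Finally we put the disjoint curves $Z_k$ in the order required by the model. This is a move (M2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We apply moves until neither the number of crossings nor the number of components can be lowered. By Lemmas \ref{limit} and \ref{model}, the diagram can then be carried to a model of some system $\g$ representing $\gamma$. It remains to connect any two models of class $\gamma$ by moves.

Two models of the same $\g$ are connected by Lemma \ref{model}, since one of them can be isotoped arbitrarily close to $\g$. On a hyperbolic component, $\g$ is determined by $\gamma$. On a torus, the possible systems differ by translations of their members, and so form a connected family.

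The number of crossings of a model is constant in this family. Indeed, it is the sum of the absolute homological intersection numbers of the pairs of components, plus $k-1$ for each $Z_k$. If $\g'$ is close to $\g$, a thin model of $\g'$ is close to $\g$. Lemma \ref{model} carries it to a model of $\g$, and all the moves used must be level. Level moves are reversible, so by connectedness all models of class $\gamma$ are related by moves. We take $D_\gamma$ to be any one of them.
\end{proof}

\begin{corollary}\label{finite}
If $(\Sigma,\gamma)$ is terminal, only finitely many mapping classes of $\Sigma$ preserve $\gamma$.
\end{corollary}

\begin{proof}
Let $D$ be a diagram meeting every component of $\Sigma$. Its regions are all discs if and only if $\chi(\Sigma)=\chi(\Sigma(D))$. A terminal diagram is carried to a model by level moves, so the regions of the model are discs. Hence the components of $\Sigma\setminus G$ are discs.

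We may restrict to mapping classes that preserve each component of $\Sigma$. On a torus, $\gamma$ contains two different slopes, and the assertion is clear. On a hyperbolic component, the regions of $G$ are compact convex polygons. So there is a constant $C$ such that every closed geodesic $\beta$ has length at most $C\,i(\beta,\gamma)$, where $i$ is the geometric intersection number. If $h$ preserves $\gamma$, then $i(h\beta,\gamma)=i(\beta,\gamma)$, which leaves finitely many possibilities for $h\beta$. A mapping class is determined, up to finitely many choices, by the images of a suitable finite set of curves.
\end{proof}

\section{The skein module of a closed surface}\label{indep}

\begin{proposition}\label{P2}
Let $\Sigma$ be closed. The diagrams $D_\gamma$ with $c(\gamma)\le n$ form a basis of $\Sk_n(\Sigma)$.
\end{proposition}

Let $M$ be obtained from $\Sigma\times I$ by replacing each component $S^2\times I$ with a ball containing it. The components of $M$ are aspherical.

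Consider a function $f$ of oriented tied links in $M$ with exactly one transverse double point, with values in a $\Q$--vector space. A generic homotopy of links passes through finitely many such singular links. Its {\it sum} is the sum of the corresponding values $\pm f$, where the sign records the direction of the crossing change. We impose two conditions:
\begin{itemize}
\item[(a)] $f$ vanishes when the double point closes a small kink;
\item[(b)] $f(L_{\times+})-f(L_{\times-})=f(L_{+\times})-f(L_{-\times})$ for every link $L_{\times\times}$ with two double points.
\end{itemize}
We use the following standard fact \cite{Lin,KL}. {\it Under {\rm(a)} and {\rm(b)}, the sum of a generic loop in the space of maps $S^1\sqcup\dots\sqcup S^1\to M$ depends only on the free homotopy class of the loop.} The reason is that the only degenerations of codimension two are a cusp and a pair of double points. The ties are carried along and play no role in this fact.

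\begin{lemma}\label{loops}
Under {\rm(a)} and {\rm(b)}, every generic loop has sum zero.
\end{lemma}

\begin{proof}
The sum is a homomorphism on the fundamental group of the space of maps. As base point we choose a link whose components lie in different horizontal layers, the contractible ones being small round circles. Since $M$ is aspherical, this fundamental group is the product of the centralizers of the classes of the components. The isomorphism is given by the tracks of the base points.

It suffices to treat a loop which moves one component. If the component is contractible, the loop is realized by dragging the small circle within its layer. If the component lies over a torus, the loop is realized by a translation of its layer. Both loops are isotopies, so they have sum zero.

Otherwise the component is non--contractible and lies over a hyperbolic surface. Its centralizer is infinite cyclic. A non--zero power of the generator is the loop that rotates the parameter of the component, which again has sum zero. The values lie in a $\Q$--vector space, so the generator has sum zero too.
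\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
The diagrams span by Proposition \ref{P1} and induction on $n$. To prove independence, fix a class $\gamma_0$. We construct an invariant $\Lambda$ of framed tied links in $M$, with values in $\Q[\delta,u][[z]]$, such that $\Lambda$ satisfies (\ref{circle})--(\ref{skein}), $\Lambda(D_{\gamma_0})=1$, and $\Lambda(D_\gamma)=0$ for $\gamma\ne\gamma_0$.

Every homotopy class of tied links contains one {\it base link}, consisting of some $D_\gamma$ and small split circles. Relation (\ref{circle}) prescribes $\Lambda$ on the base links.

Suppose that $\Lambda$ has been constructed modulo $z^k$; for $k=0$ there is nothing to construct. Choose a lift $\widetilde\Lambda$ modulo $z^{k+1}$ which satisfies (\ref{curl}) and takes the prescribed values on base links. This is possible because the total writhe of the self--crossings is an invariant of framed links in $M$. For a link with one double point, put
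$$f(L_\times)=\widetilde\Lambda(L_+)-\widetilde\Lambda(L_-)-z\big(\Lambda(L_e)-\ep\Lambda(L_f)\big)\pmod{z^{k+1}}.$$
This is a multiple of $z^k$. It does not depend on the framing, since $a\equiv1$ modulo $z$. In the unoriented theory, its contribution to the sum of a homotopy does not depend on the orientations.

At a kink, $f$ is a multiple of $a-a^{-1}-z(\delta-\ep)=0$, so (a) holds. For a link with two double points, let $S_i$ denote the tied smoothing $e-\ep f$ at the $i$--th point. Applying (\ref{skein}) modulo $z^k$ at the second point, we see that the left side of (b) is
$$\widetilde\Lambda(L_{++})-\widetilde\Lambda(L_{-+})-\widetilde\Lambda(L_{+-})+\widetilde\Lambda(L_{--})-z^2\Lambda(S_1S_2L_{\times\times}).$$
The two ties produce the same partition in either order. So this expression is symmetric in the two points, and (b) holds.

Let $s(L)$ be the sum of a generic homotopy from the base link to $L$. We check that it is well defined. Two such homotopies differ by a path that returns to the same tied link, possibly permuting its components or, in the unoriented theory, reversing some of them. A power of this path closes up to a loop in the space of maps. By Lemma \ref{loops}, the path has sum zero.

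Put $\Lambda'=\widetilde\Lambda-s$. Then $\Lambda'$ lifts $\Lambda$, satisfies (\ref{curl}) and (\ref{skein}) modulo $z^{k+1}$, and has the prescribed values on base links. Consider
$$d(L)=\Lambda'(L\tcon O)-\delta\Lambda'(L).$$
This is a multiple of $z^k$. By (\ref{skein}), it is therefore unchanged by crossing changes in $L$. It vanishes on base links, so it vanishes identically. The same argument applies to $L\sqcup O$. Thus $\Lambda'$ satisfies (\ref{circle}), and the induction is complete.

The resulting $\Lambda$ is an $R$--linear map on $\Sk(\Sigma)$. As $\gamma_0$ was arbitrary, the $D_\gamma$ are linearly independent.
\end{proof}

\begin{remark}\label{lead}
Let $D$ have class $\gamma$ and $n$ crossings. By Propositions \ref{P1} and \ref{P2}, $D$ lies in $\Sk_{n-1}(\Sigma)$ if and only if $c(\gamma)<n$. Suppose that $c(\gamma)=n$, and let $D_1$ be any diagram of class $\gamma$ with $n$ crossings and no contractible component. Then there is a unique $\kappa\in R$ such that $D-\kappa D_1\in\Sk_{n-1}(\Sigma)$. It is a power of $a$ if $D$ has no contractible component.
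\end{remark}

\section{Construction of the invariants}\label{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We define $\V$ on abstract diagrams with at most $n$ crossings, by induction on $n$, so that the following holds.
\begin{itemize}
\item[(H$_n$)] For every closed surface $\Sigma$ there is a linear map $\V^\Sigma:\Sk_n(\Sigma)\to\X$ which sends each diagram with at most $n$ crossings to the value of $\V$ on its abstract diagram.
\end{itemize}
Such maps automatically commute with homeomorphisms and with inclusions of closed surfaces. Statement (H$_{-1}$) is empty. Assume (H$_{n-1}$), and let $D$ be an abstract diagram with $n$ crossings. Let $\gamma$ be its class on $\Sigma(D)$.

\smallbreak
{\it Definition of $\V(D)$.} If $D\in\Sk_{n-1}(\Sigma(D))$, we put
\begin{equation}\label{case1}
\V(D)=\V^{\Sigma(D)}(D).
\end{equation}

Otherwise $c(\gamma)=n$, by Remark \ref{lead}. The contractible components of $D$ then have no crossings, so each lies on its own sphere. The other components of $\Sigma(D)$ form, with $\gamma$, a terminal pair $\tau$. Choose a homeomorphism $h$ from $\Sigma_\tau$ onto their union which takes the class of $D_\tau$ to $\gamma$. Let $\kappa$ be the unique scalar with $D-\kappa\,hD_\tau\in\Sk_{n-1}(\Sigma(D))$, and put
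\begin{equation}\label{case2}
\V(D)=\kappa X_\tau+\V^{\Sigma(D)}(D-\kappa\,hD_\tau).
\end{equation}

\smallbreak
{\it Independence of $h$.} Let $H$ be the group of mapping classes of $\Sigma_\tau$ that preserve the class of $D_\tau$. It is finite by Corollary \ref{finite}. For $p\in H$, Remark \ref{lead} gives an integer $k(p)$ such that
$$pD_\tau-a^{k(p)}D_\tau\in\Sk_{n-1}(\Sigma_\tau).$$
The map $k:H\to\Z$ is a homomorphism, hence zero. We can therefore define
$$\omega(p)=\V^{\Sigma_\tau}(pD_\tau-D_\tau)\in\X.$$
We have
$$pqD_\tau-D_\tau=p(qD_\tau-D_\tau)+(pD_\tau-D_\tau),$$
and $\V^{\Sigma_\tau}$ is invariant under homeomorphisms. Thus $\omega(pq)=\omega(p)+\omega(q)$. Since $H$ is finite and $\X$ is torsion free, $\omega=0$.

Any other choice of $h$ has the form $hp$ with $p\in H$. It leaves $\kappa$ unchanged and alters (\ref{case2}) by $-\kappa\,\omega(p)=0$. So $\V(D)$ is well defined, and $\V(D_\tau)=X_\tau$.

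\smallbreak
{\it Compatibility with moves.} Let $\Sigma$ be any closed surface, and let $D$ be a diagram on $\Sigma$ with $n$ crossings. We claim that for every move (\ref{move}) starting from $D$,
\begin{equation}\label{compat}
\V(D)=\kappa\,\V(D')+\V(E),
\end{equation}
where $\V(E)$ is computed term by term.

For (M2) this is trivial. For (M1), the surface $\Sigma(D)$ is the union of $\Sigma(D')$ and a sphere, and $D=\kappa D'$ in $\Sk(\Sigma(D))$. So the same formula, (\ref{case1}) or (\ref{case2}), applies to $D$ and $D'$, and it gives (\ref{compat}).

For (M3), identity (\ref{move}) holds in $\Sk(\Sigma(D))$, because $U$ is tight for $D$. If $\cro(D')<n$, then $D\in\Sk_{n-1}(\Sigma(D))$, and (\ref{compat}) follows from (\ref{case1}) and (H$_{n-1}$). If $\cro(D')=n$, then $U$ is also tight for $D'$, so $\Sigma(D')=\Sigma(D)$. On this surface $D$ and $a^kD'$ agree modulo $\Sk_{n-1}$. Hence either (\ref{case1}) applies to both diagrams, or (\ref{case2}) applies to both with the same $\tau$ and $h$. In either case subtraction gives (\ref{compat}).

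\smallbreak
{\it Proof of {\rm(H$_n$)}.} By Proposition \ref{P2}, we can extend $\V^\Sigma$ from $\Sk_{n-1}(\Sigma)$ to $\Sk_n(\Sigma)$ by setting $\V^\Sigma(D_\gamma)=\V(D_\gamma)$ when $c(\gamma)=n$. Let $D$ be a diagram on $\Sigma$ with $n$ crossings. By Proposition \ref{P1}, a sequence of moves carries it to some $D_\gamma$.

The functions $\V^\Sigma$ and $\V$ agree on $D_\gamma$ and on all diagrams with fewer than $n$ crossings. Both satisfy (\ref{compat}) at each move that starts from a diagram with $n$ crossings. Going backwards along the sequence, we obtain $\V^\Sigma(D)=\V(D)$. This proves (H$_n$).

\smallbreak
By Section \ref{surf}, the function $\V$ satisfies (i)--(v). Conversely, a function $F$ satisfying (ii)--(v) induces a linear map on every $\Sk(\Sigma)$. It therefore obeys the recursion (\ref{case1})--(\ref{case2}), with $F(D_\tau)$ in place of $X_\tau$. This proves uniqueness and the last assertion of the theorem.
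\end{proof}

Property (2) of Section \ref{props} follows from the recursion by induction. For property (1), apply (H$_n$) to the sphere, whose skein module is generated by the empty diagram.

\begin{proof}[Proof of Theorem \ref{T2}]
Restrict $\V$ to non--empty diagrams with one block, set $u=1$, and give the $X_\tau$ with $\tau\neq\emptyset$ arbitrary values in $\Z[a^{\pm1},z^{\pm1}]$. In the oriented theory put $P=a^{-w}\V$, and in the unoriented theory put $K=\V$. The stated relations follow from (iv) and (v). On classical links they characterize the Homflypt and Dubrovnik polynomials.

Conversely, let $P$ or $K$ satisfy the stated relations. Since $z$ is invertible, the skein relation at a curl shows that an additional circle multiplies the value by $\delta$. For a diagram with one block, the moves of Section \ref{straight} involve only diagrams with one block, provided that the last circle is not deleted. So the recursion expresses every value through the values on $O$ and on the $D_\tau$ with one block.
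\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
Take a diagram of a flat link with the least possible number of crossings. On its Carter surface it has $c(\gamma)$ crossings. So it is homotopic there to some $hD_\tau$ together with trivial circles.

At $z=0$ we have $a=1$, and $\V$ becomes an invariant of flat links. Its value on the link above is $\delta^ju^lX_\tau$, where $j+l$ is the number of trivial circles. Hence $\tau$ is determined by the flat link. Finally, $D_\tau$ has no split trivial component as a flat link, because $X_\tau$ is divisible by neither $\delta$ nor $u$.
\end{proof}

\section{Some examples}\label{ex}

The virtual Hopf links $H_+$ and $H_-$ have one classical crossing. Their Carter surface is a torus, on which the two components meet once. This gives two terminal pairs, one with the components tied and one with them untied. Take $H_+$ as the chosen diagram in both cases, with variables $X$ and $X'$. In the oriented theory, (v) gives
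$$\V(H_-)=X-zu\quad\text{(tied)},\qquad \V(H_-)=X'-zu\quad\text{(untied)}.$$

Let $T$ be the virtual trefoil with two positive classical crossings. Changing one of them gives the trivial knot, and smoothing it gives the tied link $H_+$. Therefore
$$P(T)=a^{-2}(1+zX).$$
For $a=-A^4$, $z=A^2-A^{-2}$ and $X=A^2+1$, this becomes $A^{-4}+A^{-6}-A^{-10}$, the Jones polynomial of $T$. By Theorem \ref{T2}, any other value of $X$ is equally admissible.

\smallbreak

In the unoriented theory, a quarter turn of the torus exchanges $H_+$ and $H_-$. So (v) forces the two smoothings to have the same value. They do, since each is a circle without crossings. This is the simplest instance of the equality $\omega=0$ in Section \ref{proof}. For the virtual trefoil we find
$$K(T)=1+z(X-a^{-1}),$$
where $X=K(H_+)$. For $a=-A^3$, $z=A-A^{-1}$ and $X=A+A^{-1}$, this is the bracket polynomial $A^2+1-A^{-4}$.

\smallbreak

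Finally, Kishino's knot has trivial Jones polynomial, but it is non--trivial as a flat knot \cite{Kad}. By Corollary \ref{flat}, the invariant $\V$ distinguishes it from the unknot in both theories.

\end{document}
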